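# On the number of components of real quartic threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the maximal number of orientable connected components of the real locus of a nonsingular quartic hypersurface $X\subset P^4$ is $27$. This value is attained by a quartic whose real locus lies in an affine chart. If non-orientable components are counted too, the maximum is $27$ or $28$. The example is a perturbation of a quartic which is singular along a toric del Pezzo surface.

*Mathematics Subject Classification:* 14P25, 14J45, 14J70.

> *Till now, indeed, it is not even known what is the maximum number of sheets which a surface of the 4th order in three dimensional space can really have.*
>
> D. Hilbert, Mathematical Problems, Problem 16

## §1. Introduction

A nonsingular real hypersurface $X$ of degree $d$ in $P^n$ has for its real locus a closed, possibly empty, manifold $X(\mathbb R)$ of dimension $n-1$. The topology of $X(\mathbb C)$ depends only on $d$ and $n$, while that of $X(\mathbb R)$ varies with the equation. The first invariant to look at is the number of connected components. Finding its maximal value for given $d$ and $n$ is known as *Harnack's problem*.

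For $d\le3$ the Bézout theorem leaves room for at most two components as soon as $n\ge2$, so the problem really starts with quartics. This paper deals with quartics in $P^4$ and with the following question: *how many connected components, and how many orientable ones, can such a quartic have?* Every compact component of a nonsingular hypersurface in $\mathbb R^4$ is orientable, so the second part also concerns the compact components of affine quartics.

For plane curves of any degree the problem was solved by A. Harnack [Ha], and for quartic curves the answer is $4$. Quartic surfaces are singled out in Hilbert's sixteenth problem. Here the answer, $10$, was obtained by V. Kharlamov [Kh1] in 1972. For quintic surfaces the known bounds are $23$ and $25$, the lower one being due to S. Orevkov [Or]; see the survey [Kh2].

Much less is known about threefolds, even Fano ones; see A. Fanelli and F. Mangolte [FM] for the geometrically rational case. For quartic threefolds, the Smith–Thom inequality bounds the number of components by $32$. In the other direction, let $G(x_0,\dots,x_3)$ be a quartic form which is negative exactly inside ten balls, and let $Q$ be a large positive definite quadratic form in the same variables. Then $(x_4^2-Q)^2+G$ gives $20$ components. We are not aware of any better example in the literature.

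**Theorem 1.1.** *The real locus of a nonsingular real quartic in $P^4$ has at most $27$ orientable components, and at most $28$ components altogether. There exists a nonsingular real quartic in $P^4$ whose real locus is contained in an affine chart and has $27$ components.*

Thus the answer is exactly $27$ for orientable components and for compact components in $\mathbb R^4$. For the total number one case is left open: we do not know whether a quartic with $28$ components, necessarily not all orientable, exists. The topology of the extremal orientable quartics is quite restricted.

**Theorem 1.2.** *If $X(\mathbb R)$ is orientable and has $27$ components, then $26$ of them are $\mathbb Z/2$-homology spheres and the remaining one has the $\mathbb Z/2$-homology of $S^1\times S^2$. The two halves into which $X(\mathbb R)$ divides $\mathbb RP^4$ have Euler characteristics $26$ and $-25$. In particular, the Petrovskii–Oleinik inequality* [PO] *is sharp for quartic threefolds.*

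The upper bounds combine classical restrictions in the manner of [Kh1], and the main point of the paper is the construction. Our quartic has the form $Q_1^2+Q_2^2-g$, where the quadrics $Q_1=0$ and $Q_2=0$ meet near a toric surface $S$ and $g$ is comparatively small. Perturbing multiple varieties in order to get many components goes back to O. Viro [V1], and F. Bihan [Bi] combined it with patchworking on singular toric surfaces. Patchworking on $S$ gives us $22$ components. The other five are born at the $A_3$-point of $S$. They come from a local model which we obtain from a trigonal curve by a convexity argument.

In §2 we prove the upper bounds and determine the homology in the extremal case. The local model is built in §3. In §4 we patchwork a curve on $S$, assemble the quartic, prove the theorems, and close with some remarks and questions. The Appendix contains the combinatorial data used in §4.

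## §2. The halves of a real quartic

**2.1. Mutual position of the components.** Throughout this section $X=\{f=0\}\subset P^4$ is a nonsingular real quartic with $X(\mathbb R)\neq\varnothing$. Homology is taken with $\mathbb Z/2$-coefficients, $b_i$ are the corresponding Betti numbers, and $b_*=\sum b_i$. The sets $\{f\ge0\}$ and $\{f\le0\}$ in $\mathbb RP^4$ are called the *halves* of $X$. They are compact $4$-manifolds with common boundary $X(\mathbb R)$. They have $b_4=0$, and the sum of their Euler characteristics is $1$.

**Lemma 2.1.** *One of the halves is connected, and the other has as many components as $X(\mathbb R)$.*

*Proof.* Each component of $X(\mathbb R)$ is two-sided, so it separates $\mathbb RP^4$, because $H^1(\mathbb RP^4;\mathbb Z)=0$. Hence the components of the halves are the vertices of a tree whose edges are the components of $X(\mathbb R)$. Suppose that this tree contains a path of length $3$. A line through interior points of its two end regions meets three components of $X(\mathbb R)$ at least twice each, which contradicts the Bézout theorem. So the tree is a star. ∎

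The *rank* $\ell$ of a half $B$ is the rank of the map $H_*(B)\to H_*(\mathbb RP^4)$ (cf. [V3], [DK]). Since restriction in cohomology is a ring homomorphism, the image of this map is $H_0\oplus\dots\oplus H_{\ell-1}$.

**Lemma 2.2.** *Let $B$ be a half of rank $\ell$, and let $B'$ be the other half. Then $B'$ has rank $5-\ell$, and*
$$b_0(B)+b_2(B)=b_1(B')+b_3(B')+\ell-2.$$
*If $\ell=2$ or $3$, then $X(\mathbb R)$ is non-orientable.*

*Proof.* Duality, excision and the exact sequence of the pair give
$$b_*(B')=b_*(\mathbb RP^4,B)=b_*(B)+5-2\ell .$$
Interchanging $B$ and $B'$, we find the rank of $B'$. Subtracting the relation $\chi(B')=1-\chi(B)$, we get the required formula.

If $\ell=2$ or $3$, both halves carry the generator of $H_1(\mathbb RP^4)$. By the Mayer–Vietoris sequence, so does $X(\mathbb R)$. A loop in this class reverses the orientation of $\mathbb RP^4$, and therefore that of the two-sided hypersurface $X(\mathbb R)$. ∎

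**2.2. Double fourfolds.** We use the following restrictions on a nonsingular real projective fourfold $Y$; see [DK] or [Kh2, §2]. Here $\sigma$ is the signature of $Y(\mathbb C)$.

1. (Smith–Thom) $b_*(Y(\mathbb R))\le b_*(Y(\mathbb C))$.
2. (Rokhlin) If $b_*(Y(\mathbb R))=b_*(Y(\mathbb C))$, then $\chi(Y(\mathbb R))\equiv\sigma \bmod 16$.
3. (Gudkov–Krakhnov, Kharlamov) If $b_*(Y(\mathbb R))=b_*(Y(\mathbb C))-2$, then $\chi(Y(\mathbb R))\equiv\sigma\pm2 \bmod 16$.
4. (Petrovskii–Oleinik, Kharlamov) $|\chi(Y(\mathbb R))-1|\le h^{2,2}(Y)-1$.

Let $Y$ be the double cover $w^2=\pm f$ of $P^4$. Since $\chi(X(\mathbb C))=-56$, we have $\chi(Y(\mathbb C))=66$. The Lefschetz theorem and the Smith sequence of the covering show that $b_1(Y(\mathbb C))=b_3(Y(\mathbb C))=0$, so $b_*(Y(\mathbb C))=66$.

The primitive Hodge numbers $h^{3,1},h^{2,2}_0,h^{1,3}$ are the dimensions of the pieces of degree $1,5,9$ of the Jacobian ring of $f$, and $h^{4,0}=0$ (see [Do]). These dimensions are $5,51,5$. Thus $h^{2,2}=52$ and $\sigma=42$.

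**Lemma 2.3.** *Each half $B$ satisfies $b_0(B)+b_2(B)\le28$ and $b_1(B)+b_3(B)\le 28$. Equality in the second inequality implies $\chi(B)=-25$.*

*Proof.* For a suitable sign, $Y(\mathbb R)$ is the double of $B$. It retracts onto $B$, so
$$b_*(Y(\mathbb R))=b_*(B)+b_*(B,\partial B)=2b_*(B).$$
Also $\chi(Y(\mathbb R))=2\chi(B)$. Write $b_*$ and $\chi$ for the invariants of $B$; they have the same parity. By (1) and (4), $b_*\le33$ and $-25\le\chi\le26$.

If $b_*=33$, then $\chi\equiv5\bmod8$ by (2), so $-19\le\chi\le21$. If $b_*=32$, then $\chi\equiv4$ or $6\bmod 8$ by (3), so $-20\le\chi\le22$. In both cases $b_*\pm\chi\le54$. If $b_*\le31$, then $b_*\pm\chi\le56$, and $b_*-\chi=56$ holds only for $(b_*,\chi)=(31,-25)$. ∎

**2.3. Upper bounds.** Let $s$ be the number of components of $X(\mathbb R)$.

**Proposition 2.4.**

1. *$s\le28$, and if $s=28$, then $X(\mathbb R)$ is non-orientable.*
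2. *If $s=27$ and $X(\mathbb R)$ is orientable, then $b_1(X(\mathbb R))=1$ and the halves have Euler characteristics $26$ and $-25$.*

*Proof.* By Lemma 2.1, we may assume that $b_0(B)=s$ and that $B'$ is connected. Let $\ell$ be the rank of $B$. If $\ell\ge3$, then $b_2(B)\ge1$, and Lemma 2.3 gives $s\le27$. If $\ell\le2$, then Lemmas 2.2 and 2.3 give
$$s+b_2(B)\le 26+\ell. \tag{2.1}$$
Hence $s\le28$, and $s=28$ forces $\ell=2$. By Lemma 2.2, this proves (1).

Under the assumptions of (2), $\ell$ is $1$ or $4$. If $\ell=4$, some component of $B$ meets every line. A line through two other components would then meet $X(\mathbb R)$ in at least six points. So $\ell=1$, and (2.1) is an equality. It follows that $b_2(B)=0$, $\chi(B')=-25$ and $\chi(B)=26$.

Each component of $B$ has connected boundary, so $b_3(B)=0$, and therefore $b_1(B)=1$. By duality, $H_2(B,\partial B)=H_1(B,\partial B)=0$. Thus $H_1(X(\mathbb R))\cong H_1(B)$. ∎

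## §3. The local model

**3.1. Traps.** Let $F$ be a polynomial on $\mathbb R^4$ or a form of even degree on $\mathbb RP^4$. By a *trap* for $F$ we mean a relatively compact open set $U$ such that $F>0$ on $\partial U$ and $F<0$ at some point of $U$. A trap contains a connected component of $\{F\le0\}$, and it remains a trap under any small variation of the coefficients of $F$.

In this section we find five disjoint traps for a polynomial of the form
$$\Phi(z,x,u,v)=(x-z^2)^2+\frac1{4\delta}\bigl(uv-(x+k)^2-p(z)\bigr)^2-u+\eta v^2-r(z)-v\,m(z). \tag{3.1}$$
Here $\delta>0$, $\eta>0$, $k\in\mathbb R$, and
$$p=p_0+p_1z+p_2z^2,\qquad r=r_0+r_1z+r_2z^2,\qquad m=m_0+m_1z .$$
Minimization over $u$ and $x$ will turn $\Phi$ into a polynomial of degree $4$ in $z$, and we begin by constructing its cubic resolvent. The use of resolvents for real tetragonal curves is borrowed from Orevkov and Shustin [OS].

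**3.2. A trigonal curve.** Put $M(\xi)=\xi^2-48\xi+1$ and $N(\xi)=28\xi-16$. The polynomial
$$M(\rho^3)-\rho N(\rho^3)=\rho^6-28\rho^4-48\rho^3+16\rho+1$$
has signs $+,-,+,-,+,-,-,+$ at $\rho=-5,-2,-1,-\frac12,0,\frac34,1,7$. So it has six real roots $\rho_1<\dots<\rho_6$. Their cubes $\xi_i=\rho_i^3$ are the roots of the monic sextic $M^3-\xi N^3$, and
$$\xi_1<\dots<\xi_4<0<\xi_5<\tfrac{27}{64},\qquad \xi_6>1 .$$
In particular, $N(\xi_i)<0$ for $i\le5$ and $N(\xi_6)>0$. For small $\varepsilon>0$ consider
$$T(\xi,y)=y^3-3\xi MN\,y-\xi M^3-\xi^2N^3-\varepsilon\,\xi^2(\xi-\xi_6)^2 .$$

**Lemma 3.1.** *If $\varepsilon$ is small enough, there are disjoint short segments $I_1,\dots,I_5$ around $\xi_1,\dots,\xi_5$ such that the cubic $T(\xi,\cdot)$ behaves as follows.*

1. *Over $I_j$ it has three real roots, of which the smallest is simple. The two others coincide exactly at the endpoints of $I_j$ and trace a nonsingular oval $O_j$.*
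2. *At $\xi_6$ it has a double root $y_6$, which is less than the third root, and $(\xi_6,y_6)$ is a singular point of the curve $T=0$.*
3. *At $\xi=0$ it has a triple root. For all other real $\xi$ it has two non-real roots.*

*Proof.* The discriminant of the cubic is $-27\xi^2D_\varepsilon(\xi)$, where
$$D_\varepsilon=(M^3-\xi N^3)^2+2\varepsilon\,\xi(\xi-\xi_6)^2(M^3+\xi N^3)+\varepsilon^2\xi^2(\xi-\xi_6)^4 .$$
The quotient $D_\varepsilon/(\xi-\xi_6)^2$ is a monic polynomial of degree $10$ close to $\prod_{i\le5}(\xi-\xi_i)^2$. Its value at $\xi_i$, $i\le 5$, is $4\varepsilon\xi_i^2N(\xi_i)^3+O(\varepsilon^2)$, which is negative. Hence it has ten simple real roots, and they bound five segments $I_j$ around the points $\xi_j$.

For $\varepsilon=0$ we have
$$T(\xi_i,y)=(y+e_i)^2(y-2e_i),\qquad e_i=\rho_i^2N(\xi_i),$$
and for $i=6$ this holds for every $\varepsilon$. So the double root lies above the simple one for $i\le5$ and below it for $i=6$. Finally, a double root of the cubic is a nonsingular point of the curve precisely when the discriminant has a simple zero there. All the assertions follow. ∎

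**Lemma 3.2.** *There is a real polynomial $\pi(\xi)$ of degree at most $2$ such that $\pi(\xi_6)=y_6$, all the ovals $O_j$ lie in $\{y\le\pi(\xi)\}$, and*
$$T(\xi,\pi(\xi))=-(\xi-\xi_0)(\xi-\xi_6)^2(\xi-\xi')^2(\xi-\xi'')^2 .$$
*Here $\xi',\xi''$ are interior points of $\bigcup I_j$, and $\max I_5<\xi_0<\xi_6$.*

*Proof.* Let $Z$ be the image of $\bigcup O_j$ under the map
$$(\xi,y)\mapsto\Bigl(\xi,\ \frac{y-y_6}{\xi_6-\xi}\Bigr).$$
Pick an abscissa between $I_1$ and $I_2$, take the highest point of the convex hull of $Z$ over it, and draw a supporting line at this point. This line is the graph of an affine function $\lambda(\xi)$. It passes above $Z$ and touches $Z$ on both sides of the chosen abscissa, say over $\xi'<\xi''$.

Put $\pi=y_6+(\xi_6-\xi)\lambda$. The ovals lie in $\{y\le\pi\}$, so the graph of $\pi$ is tangent to them at every common point. Such a point cannot lie over an endpoint of $I_j$, where the tangent to $O_j$ is vertical.

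The polynomial $c(\xi)=T(\xi,\pi(\xi))$ has leading term $-\xi^7$. It has multiple roots at $\xi'$ and $\xi''$, and at $\xi_6$ by Lemma 3.1(2). This gives the factorization, with $\xi_0$ real. At $\xi=\max I_5$ the number $\pi(\xi)$ exceeds all the roots of the cubic, so $c>0$ there. For $\xi$ slightly less than $\xi_6$, the number $\pi(\xi)$ is less than the only real root, so $c<0$. Hence $\max I_5<\xi_0<\xi_6$. ∎

Let us substitute $\xi=\xi_0+(\xi_6-\xi_0)v$ and put $\Theta(v,y)=T(\xi,y+\pi(\xi))$. We keep the notation $I_j$ for the five segments, which now lie in the half-line $v<0$.

**Corollary 3.3.** *We have*
$$\Theta=y^3+2\alpha y^2+(\alpha^2-4\gamma)y-v(v-1)^2\beta^2,$$
*where $\alpha,\beta,\gamma\in\mathbb R[v]$ have degrees at most $2,2,4$ respectively, $4\gamma(1)=\alpha(1)^2$, and $\gamma(0)<0$. For $v<0$ the cubic $\Theta(v,\cdot)$ has*

1. *three distinct non-positive roots, if $v$ is interior to some $I_j$;*
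2. *a negative double root and a smaller simple root, if $v$ is an endpoint of some $I_j$;*
3. *two non-real roots or a nonzero triple root, otherwise.*

*Proof.* The coefficients of $y^2$ and $y$ in $\Theta$ have degrees at most $2$ and $4$, and they define $\alpha$ and $\gamma$. The constant term is given by Lemma 3.2. At $v=1$ the number $0$ is a double root, so $\alpha(1)^2=4\gamma(1)$.

Since $0<\max I_5<\xi_0<\xi_6$, the cubic
$$\Theta(0,y)=y\bigl((y+\alpha(0))^2-4\gamma(0)\bigr)$$
has two non-real roots. Thus $\gamma(0)<0$. Assertions (1)–(3) follow from Lemmas 3.1 and 3.2, since for $v<0$ the constant term vanishes only at interior points of the segments. ∎

**3.3. From the resolvent to the quartic.** Put $k=\alpha(1)/2$ and define $\delta$ and the coefficients of $p,r,m$ by
$$\begin{aligned}
\alpha&=2kv+(v-1)(p_2+r_2v),\\
\beta&=p_1+r_1v+m_1v^2,\\
\gamma&=k^2v^2+(v-1)(\delta+p_0v+r_0v^2+m_0v^3).
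\end{aligned}$$
This is possible because $\gamma(1)=k^2$, and it gives $\delta=-\gamma(0)>0$. For $v<0$ let
$$\varphi(z,v)=\frac{(z^2+k)^2}{1-v}-\frac{\delta}{v^2}-\frac{p(z)}{v}-r(z)-v\,m(z).$$
Then
$$(1-v)\varphi=z^4+\frac{\alpha}{v}z^2+\frac{(v-1)\beta}{v}z+\frac{\gamma}{v^2}. \tag{3.2}$$

**Lemma 3.4.** *The set $E=\{(z,v)\mid v<0,\ \varphi\le0\}$ has six connected components, and $\varphi$ takes negative values on each of them. Five of them lie in $\{v\le\max I_5\}$.*

*Proof.* Recall that the roots of $z^4+az^2+bz+c$ are $\frac12(\pm\sqrt{U_1}\pm\sqrt{U_2}\pm\sqrt{U_3})$, with a fixed product of signs, where the $U_i$ are the roots of
$$U^3+2aU^2+(a^2-4c)U-b^2 .$$
The two polynomials have the same discriminant. For (3.2), the numbers $vU_i$ are the roots of $\Theta(v,\cdot)$. So Corollary 3.3 describes the fibers $E_v$ of $E$.

In case (1) the quartic has four distinct real roots, and $E_v$ consists of two segments. In case (3) it has exactly two distinct real roots, both of odd multiplicity, and $E_v$ is one segment. In case (2) we have $U_1=\lambda^2$ and $U_2=U_3=\mu^2$ with $\lambda>\mu>0$. Up to a common sign, the quartic then has simple roots $\frac\lambda2\pm\mu$ and a double root $-\frac\lambda2<\frac\lambda2-\mu$. So $E_v$ is a segment together with an isolated point.

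Thus $E$ has two connected pieces over each of the five segments $I_j$, and one piece over each of the six complementary intervals. At each of the ten endpoints, the piece over the complementary interval is attached to exactly one of the two pieces over $I_j$. These attachments take place over distinct points of the $v$-axis, so they create no cycles. Hence there are $16-10=6$ components.

Every piece contains points with $\varphi<0$, and only one component meets $\{v>\max I_5\}$. ∎

**Proposition 3.5.** *With the above $\delta,k,p,r,m$ and any sufficiently small $\eta>0$, the polynomial (3.1) has five pairwise disjoint traps in $\mathbb R^4$.*

*Proof.* In the half-space $v<0$ we may use $W=uv-(x+k)^2-p(z)$ as a coordinate instead of $u$. Then
$$\Phi=\Bigl(\frac{W^2}{4\delta}-\frac Wv\Bigr)+\Bigl((x-z^2)^2-\frac{(x+k)^2}{v}\Bigr)-\frac{p}{v}-r-vm+\eta v^2 .$$
The two brackets are quadratic polynomials in $W$ and in $x$ with positive leading coefficients. Their minima are $-\delta/v^2$ and $(z^2+k)^2/(1-v)$. So the minimum of $\Phi$ over $(W,x)$ is $\varphi+\eta v^2$, and $\{\Phi\le0,\ v<0\}$ projects properly onto
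$$E^\eta=\{v<0,\ \varphi+\eta v^2\le0\}\subset E .$$

For $v\le\max I_5$ put $n=1-v$. With suitable constants $C,C'$ we have
$$\varphi\ \ge\ \frac{z^4}{n}-C\,(z^2+n|z|+n)\ \ge\ \frac{z^4}{2n}-C'n^{5/3}.$$
It follows that $E^\eta\cap\{v\le\max I_5\}$ is compact. The five components from Lemma 3.4 therefore cut out five disjoint compact relatively open subsets of $E^\eta$. If $\eta$ is small, each of them contains a point where $\varphi+\eta v^2<0$.

Their preimages are disjoint compact relatively open subsets of the closed set $\{\Phi\le0\}\subset\mathbb R^4$, and $\Phi$ takes negative values on each of them. Small neighborhoods of these preimages are the required traps. ∎

From now on $\Phi$, including the number $\eta$, is fixed.

## §4. A quartic with 27 components

**4.1. A toric del Pezzo surface.** Let $x_0,x_1,x_2,u,v$ be homogeneous coordinates in $P^4$, and let $S$ be the surface
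$$x_0x_2=x_1^2,\qquad uv=x_2^2 .$$
It is the closure of the torus $(x_0,x_1,x_2,u,v)=(1,z,z^2,sz^2,s^{-1}z^2)$, that is, the toric surface of the triangle $\Delta$ with vertices $(0,0)$ and $(\pm1,2)$. Here the lattice point $(i,j)$ stands for $s^iz^j$. Every lattice point of $4\Delta$ is represented by a monomial of degree $4$ in the homogeneous coordinates.

The vertices $(0,0),(1,2),(-1,2)$ correspond to the singular points
$$O=(1:0:0:0:0),\qquad R=(0:0:0:1:0),\qquad L=(0:0:0:0:1),$$
which are of types $A_3,A_1,A_1$. Put
$$\psi=(x_0+x_2)(u+v),\qquad S_\pm=S(\mathbb R)\cap\{\pm\psi\ge0\}.$$
On $S(\mathbb R)$ the factor $x_0+x_2$ vanishes only at $R$ and $L$, and the factor $u+v$ vanishes only at $O$. On the torus, $\psi$ has the sign of $s$. Hence $S_\pm$ is the closure of the two quadrants $\pm s>0$, and $S_+\cap S_-=\{O,R,L\}$.

**4.2. A curve on $S$.** We use Viro's theorem in the following form; see [V2] and [GKZ, Ch. 11, §5].

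Let a lattice polygon $\Pi$ be triangulated by the linearity domains of a convex piecewise linear function $\nu$. The vertices must be lattice points, but not all lattice points need be used. Give each vertex a sign $\epsilon_{ij}$. Take four copies of $\Pi$ indexed by the quadrants $(\sigma,\tau)\in\{\pm1\}^2$, and give the vertex $(i,j)$ of the copy $(\sigma,\tau)$ the sign $\epsilon_{ij}\sigma^i\tau^j$. In every triangle having vertices of both signs, draw the midline separating them. For small $\lambda>0$ put
$$g=\sum\epsilon_{ij}\,\lambda^{\nu(i,j)}s^iz^j .$$
Then there is a homeomorphism from the four copies, glued along their sides, to the real toric surface of $\Pi$ which respects the quadrants and the toric strata and takes the union of the midlines to the curve $g=0$. The sign of $g$ on a region is that of the vertices which it contains.

Let $\Pi\subset4\Delta$ be the quadrilateral with vertices $(1,2),(4,8),(-4,8),(-2,4)$. It is obtained from $4\Delta$ by cutting off the corner $(0,0)$. So its toric surface maps onto $S$, and this map is an isomorphism over $S\setminus\{O\}$.

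Cut $\Pi$ along the lines $i=-3$, $i=1$ and $i=3$. Then insert the following points one after another, each time joining the new point to the vertices of all the cells containing it:
$$\begin{gathered}
(-1,5),\ (0,5),\ (1,5),\ (-1,8);\\
(0,4),\ (0,6),\ (0,7),\ (\pm2,5),\ (\pm2,6),\ (\pm2,7),\ (-1,4);\\
(0,3),\ (1,3),\ (1,4),\ (\pm1,6),\ (\pm1,7).
\end{gathered}$$
The resulting triangulation is convex: start with $\nu=|i+3|+|i-1|+|i-3|$ and lower each new vertex slightly. Let $\epsilon_{ij}=-1$ at
$$(-2,4),\ (0,5),\ (1,3),\ (1,5),\ (1,7),\ (2,5),\ (2,7),$$
and let $\epsilon_{ij}=+1$ at all the other vertices. The part of this pattern along the line $i=1$ is a variant of the fragment used by I. Itenberg [It] to disprove the Ragsdale conjecture.

Take the polynomial $g$ given by Viro's theorem. Multiplying $s$ and $g$ by positive constants, we make the coefficients at $(1,2)$ and $(-2,4)$ equal to $1$ and $-\eta$. Then we lift $g$, monomial by monomial, to a quartic form, still denoted by $g$.

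Give $x_0,x_1,x_2,u,v$ the weights $0,3,6,8,4$. A lift of $s^iz^j$ has weight $2i+3j$. On $\Pi$ this function attains its minimum $8$ along the side joining $(1,2)$ and $(-2,4)$. Therefore
$$g=x_0^3u-\eta\,x_0^2v^2+(\text{terms of weight}>8). \tag{4.1}$$

**Proposition 4.1.** *There are $21$ pairwise disjoint compact sets $K_1,\dots,K_{21}\subset S(\mathbb R)\setminus\{O\}$, each of which is a connected component of $S_+\cap\{g\ge0\}$ or of $S_-\cap\{g\ge0\}$ and contains a point of the torus with $g>0$. There is also a point of the real torus with $g>0$ which lies in none of them.*

*Proof.* Call an *island* a connected set of positive interior vertices in one copy of $\Pi$ such that all the other vertices adjacent to it are negative. An island gives a compact component of $\{g\ge0\}$ in the corresponding open quadrant. The Appendix lists $2+2+10+5=19$ islands.

In both copies with $\sigma=-1$, the corner $(4,8)$ is positive and its only neighbors, $(3,6)$ and $(3,8)$, are negative. This gives a component of $S_-\cap\{g\ge0\}$ containing $R$. The corner $(-4,8)$ gives in the same way a component containing $L$. Finally, the positive region at the vertex $(1,2)$ of the copy $(+,+)$ belongs to none of these $21$ sets. ∎

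To detach the last two sets from $S_+$, we perturb the nodes $R$ and $L$. For $\theta>0$ put
$$q_\theta=x_0x_2-x_1^2-\theta(u^2+v^2),\qquad S_\theta=\{q_\theta=0,\ uv=x_2^2\}\subset\mathbb RP^4 .$$
The form $q_\theta$ is negative definite on the hyperplane $H=\{x_0+x_2=0\}$, so $S_\theta\cap H=\varnothing$.

**Lemma 4.2.** *There are pairwise disjoint open sets $U_0,\dots,U_{21}\subset\mathbb RP^4$, whose closures do not contain $O$, such that for all small $\theta>0$*

1. *$g<0$ on $S_\theta\cap\partial U_i$ for $i\ge1$;*
2. *every $U_i$, including $U_0$, contains a point of $S_\theta$ at which $g>0$ and the two quadrics defining $S_\theta$ are transversal.*

*Proof.* Let $K_i$ be a component of $S_{\sigma_i}\cap\{g\ge0\}$. Choose neighborhoods $V_i$ of $K_i$ in $\mathbb RP^4$ whose closures are pairwise disjoint, miss the hyperplane $u+v=0$, and satisfy
$$\overline V_i\cap S_{\sigma_i}\cap\{g\ge0\}=K_i .$$
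We may also assume that they miss a small neighborhood $U_0$ of the additional point from Proposition 4.1. Put $U_i=V_i\cap\{\sigma_i\psi>0\}$ for $i\ge 1$.

The boundary of $U_i$ is contained in the union of $H$ and the compact set $\partial V_i\cap\{\sigma_i\psi\ge0\}$. This compact set is disjoint from $S(\mathbb R)\cap\{g\ge0\}$, and hence from $S_\theta\cap\{g\ge0\}$ for small $\theta$. Since $S_\theta\cap H=\varnothing$, we get (1). For $\theta=0$, assertion (2) holds by Proposition 4.1, and it persists for small $\theta$ by the implicit function theorem. ∎

**4.3. Proof of Theorems 1.1 and 1.2.** Fix $\theta$ as in Lemma 4.2. Using the coefficients of $\Phi$, put for $t>0$
$$\begin{aligned}
Q_t&=uv-(x_2+kt^6x_0)^2-p_0t^{12}x_0^2-p_1t^9x_0x_1-p_2t^6x_1^2,\\
h_t&=x_0^2\,\bigl(r_0t^8x_0^2+r_1t^5x_0x_1+r_2t^2x_1^2+m_0t^4x_0v+m_1t\,x_1v\bigr),
\end{aligned}$$
and consider the quartic form
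$$F_t=\frac{q_\theta^2}{t^4}+\frac{Q_t^2}{4\delta\,t^{16}}-g-h_t .$$

**Proposition 4.3.** *For small $t>0$, the form $F_t$ is positive on $H$, has $26$ pairwise disjoint traps, and is negative at some point outside them.*

*Proof.* We evaluate forms on the unit sphere. As $t\to0$, we have $Q_t\to uv-x_2^2$ and $h_t\to0$.

Let $C\subset\mathbb RP^4$ be a compact set such that $g<0$ on $C\cap S_\theta$. On a neighborhood of $C\cap S_\theta$ we have $F_t\ge-g-h_t>0$ for small $t$. On the rest of $C$, the sum of the two squares tends uniformly to $+\infty$. So $F_t>0$ on $C$ for small $t$. This applies to $C=H$ and, by Lemma 4.2(1), to $C=\partial U_i$ for $i\ge1$.

By Lemma 4.2(2) and the implicit function theorem, every $U_i$ contains a point at which $q_\theta=Q_t=0$ and $g+h_t>0$. At this point $F_t<0$. Thus $U_1,\dots,U_{21}$ are traps, and $F_t$ is negative at a point of $U_0$.

It remains to look near $O$. Consider the affine chart
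$$\iota_t:\mathbb R^4\to\mathbb RP^4,\qquad (z,x,u,v)\mapsto(1:t^3z:t^6x:t^8u:t^4v).$$
In this chart, by (4.1),
$$\begin{aligned}
q_\theta&=t^6\bigl(x-z^2+O(t^2)\bigr), & Q_t&=t^{12}\bigl(uv-(x+k)^2-p(z)\bigr),\\
g&=t^8\bigl(u-\eta v^2+O(t)\bigr), & h_t&=t^8\bigl(r(z)+v\,m(z)\bigr).
\end{aligned}$$
Hence $t^{-8}F_t\circ\iota_t\to\Phi$ coefficientwise. For small $t$, the images under $\iota_t$ of the five traps from Proposition 3.5 are therefore traps for $F_t$. They shrink to $O$ as $t\to0$, so they are disjoint from $U_0,\dots,U_{21}$. ∎

*Proof of Theorem 1.1.* The upper bounds follow from Proposition 2.4(1).

The properties listed in Proposition 4.3 are open. So they hold for some real form $f$ close to $F_t$ which defines a nonsingular quartic $X$. The half $\{f\le0\}$ has at least $27$ components, each with nonempty boundary. Hence $X(\mathbb R)$ has at least $27$ components. They lie in the affine chart $\mathbb RP^4\setminus H$ and are therefore orientable. By the upper bound, there are exactly $27$ of them. ∎

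*Proof of Theorem 1.2.* By Proposition 2.4(2), one component has $b_1=1$ and the other $26$ have $b_1=0$. Poincaré duality determines their homology. The Euler characteristics of the halves differ by $51$, which is the Petrovskii–Oleinik bound for quartics in $P^4$. Such quartics exist by Theorem 1.1. ∎

**Corollary 4.4.** *If $0$ is a regular value of a polynomial $P$ of degree at most $4$ on $\mathbb R^4$, then $\{P=0\}$ has at most $27$ compact components. This bound is sharp.*

*Proof.* Homogenize $P$ to a quartic form and perturb it to a nonsingular one. Each compact component survives as an orientable component, so Theorem 1.1 gives the bound. It also gives the example. ∎

**4.4. Concluding remarks.**

*Intermediate values.* Join the form $f$ constructed above to a positive definite form by a generic path. The path crosses the discriminant only at quartics with a single node. At each crossing the real locus undergoes a Morse modification, which changes the number of components by at most one. So every number of components from $0$ to $27$ is realized by a nonsingular quartic threefold.

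*The remaining case.* The proof of Proposition 2.4 shows what a quartic with $28$ components would look like. Its disconnected half $B$ would have rank $2$, with $\chi(B)=26$, $b_1(B)=2$ and $b_2(B)=b_3(B)=0$. Thus it would be an $(M-2)$-threefold which is extremal for the Petrovskii–Oleinik inequality. We can neither construct nor exclude it.

*Nonnegative forms.* Choi, Lam and Reznick [CLR] asked how many real zeros a nonnegative form can have if it has finitely many. If a nonnegative quartic in five variables has only nondegenerate zeros, a small perturbation turns each of them into a ball, so the Petrovskii–Oleinik inequality allows at most $26$ of them. Our example attains that inequality, but one of its components is not a sphere, and it does not yield a form with $26$ zeros. It would be interesting to know whether such a form exists.

## Appendix. The triangulation and its islands

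Table 1 lists the neighbors of the vertices that occur in the proof of Proposition 4.1. The notation $(i,\,a..b)$ stands for all the points $(i,j)$ with $a\le j\le b$. Table 2 gives, for each copy of $\Pi$, all its negative vertices and the islands. There $\mathcal N$ denotes the set of vertices $(i,j)$ with $i$ odd and $j$ even. An island with several vertices is enclosed in braces.

**Table 1. Neighbors**

| Vertex | Neighbors |
|---|---|
| $(\pm4,8)$ | $(\pm3,6),\ (\pm3,8)$ |
| $(\pm2,6)$ | $(\pm1,5),\ (\pm3,6),\ (\pm3,8)$ |
| $(\pm2,7)$ | $(\pm1,\,5..8),\ (\pm3,8)$ |
| $(-2,5)$ | $(-3,6),\ (-2,4),\ (-1,5)$ |
| $(-1,4)$ | $(-2,4),\ (-1,5),\ (0,3)$ |
| $(-1,5)$ | $(-3,6),\ (-3,8),\ (-2,\,4..7),\ (-1,4),\ (-1,6),\ (0,\,3..7),\ (1,2),\ (1,8)$ |
| $(-1,j)$, $j=6,7$ | $(-1,j\pm1),\ (-2,7),\ (0,7)$ |
| $(0,3)$ | $(-2,4),\ (-1,4),\ (-1,5),\ (1,2)$ |
| $(0,4)$ | $(-1,5),\ (0,5),\ (1,2)$ |
| $(0,5)$ | $(-1,5),\ (0,4),\ (0,6),\ (1,\,2..8)$ |
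| $(0,6)$ | $(-1,5),\ (0,5),\ (1,8)$ |
| $(0,7)$ | $(-1,\,5..8),\ (1,8)$ |
| $(1,j)$, $j=3,4$ | $(1,j\pm1),\ (0,5),\ (2,5)$ |
| $(1,5)$ | $(0,5),\ (1,4),\ (1,6),\ (2,\,5..7),\ (3,6),\ (3,8)$ |
| $(1,j)$, $j=6,7$ | $(1,j\pm1),\ (0,5),\ (2,7)$ |
| $(2,5)$ | $(1,\,2..5),\ (3,6)$ |

**Table 2. Islands**

| $(\sigma,\tau)$ | Negative vertices | Islands | Number |
|---|---|---|---|
| $(+,+)$ | $(-2,4)$, $(0,5)$, $(1,3)$, $(1,5)$, $(1,7)$, $(2,5)$, $(2,7)$ | $(1,4)$; $(1,6)$ | 2 |
| $(+,-)$ | $(-2,4)$, $(-2,5)$, $(-2,7)$, $(-1,5)$, $(-1,7)$, $(0,3)$, $(0,7)$ | $(-1,4)$; $(-1,6)$ | 2 |
| $(-,+)$ | $\mathcal N$, $(-2,4)$, $(-1,5)$, $(-1,7)$, $(0,5)$, $(2,5)$, $(2,7)$ | $(-2,5)$; $(-2,6)$; $(-2,7)$; $(0,3)$; $(0,4)$; $(0,6)$; $(0,7)$; $(1,3)$; $(1,7)$; $\{(1,5),(2,6)\}$ | 10 |
| $(-,-)$ | $\mathcal N$, $(-2,4)$, $(-2,5)$, $(-2,7)$, $(0,3)$, $(0,7)$, $(1,3)$, $(1,5)$, $(1,7)$ | $(-1,7)$; $(2,5)$; $(2,6)$; $(2,7)$; $\{(-2,6),(-1,5),(0,\,4..6)\}$ | 5 |

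## References

[Bi] F. Bihan, *Asymptotic behaviour of Betti numbers of real algebraic surfaces*, Comment. Math. Helv. **78** (2003), 227–244.

[CLR] M.-D. Choi, T.-Y. Lam, B. Reznick, *Real zeros of positive semidefinite forms. I*, Math. Z. **171** (1980), 1–26.

[DK] A. Degtyarev, V. Kharlamov, *Topological properties of real algebraic varieties: du côté de chez Rokhlin*, Russian Math. Surveys **55** (2000), 735–814.

[Do] I. Dolgachev, *Weighted projective varieties*, Lecture Notes in Math. **956**, Springer, 1982, 34–71.

[FM] A. Fanelli, F. Mangolte, *A rationality criterion for real Fano threefolds*, arXiv:2507.04012.

[GKZ] I. Gelfand, M. Kapranov, A. Zelevinsky, *Discriminants, resultants, and multidimensional determinants*, Birkhäuser, 1994.

[Ha] A. Harnack, *Über die Vieltheiligkeit der ebenen algebraischen Curven*, Math. Ann. **10** (1876), 189–198.

[It] I. Itenberg, *Contre-exemples à la conjecture de Ragsdale*, C. R. Acad. Sci. Paris Sér. I **317** (1993), 277–282.

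[Kh1] V. Kharlamov, *The maximal number of components of a fourth degree surface in $\mathbb RP^3$*, Funct. Anal. Appl. **6** (1972), 345–346.

[Kh2] V. Kharlamov, *Overview of topological properties of real algebraic surfaces*, arXiv:math/0502127.

[Or] S. Orevkov, *Real quintic surface with 23 components*, C. R. Acad. Sci. Paris Sér. I **333** (2001), 115–118.

[OS] S. Orevkov, E. Shustin, *Real algebraic and pseudoholomorphic curves on the quadratic cone and smoothings of singularity $X_{21}$*, St. Petersburg Math. J. **28** (2017), 225–257.

[PO] I. Petrovskii, O. Oleinik, *On the topology of real algebraic surfaces*, Izv. Akad. Nauk SSSR Ser. Mat. **13** (1949), 389–402.

[V1] O. Viro, *Construction of multicomponent real algebraic surfaces*, Soviet Math. Dokl. **20** (1979), 991–995.

[V2] O. Viro, *Patchworking real algebraic varieties*, arXiv:math/0611382.

[V3] O. Viro, *Mutual position of hypersurfaces in projective space*, Amer. Math. Soc. Transl. (2) **186** (1998), 161–176.
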